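\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{deff}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\rI}{\mathrm{I}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\liml}{\overset{\mathcal{L}}{\longrightarrow}}

\begin{document}

\title[Gaussian fluctuations of arbitrary P\'olya urns]
{On the elephant random walk with stops and the Gaussian fluctuations of arbitrary P\'olya urns}
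\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Elephant random walk; Reducible P\'olya urns; Martingales; Asymptotic normality; Law of the iterated logarithm}
\subjclass[2010]{Primary: 60F05; Secondary: 60F15; 60G44; 60J80}

\begin{abstract}
The elephant random walk with stops is a reducible P\'olya urn with three colors, and Bercu showed that it is asymptotically normal after a random normalization. We prove that this is a general law. Consider any P\'olya urn with finitely many colors and nonnegative, square integrable random replacements. No irreducibility, balance, triangularity or spectral condition is imposed. Then every linear function of the composition is either deterministic or has nondegenerate Gaussian fluctuations around one random solution of the mean-field equation. The asymptotic variance has the form $Vn^\beta(\log n)^\gamma$, where $V$ is a positive random variable and the exponents are deterministic. We also obtain the exact law of the iterated logarithm. Away from critical eigenvalues, we give an observable normalization, with a single formula for the diffusive and superdiffusive regimes. The results extend to supercritical urns in which the drawn ball may be removed.
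\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{S-I}

The elephant random walk of Sch\"utz and Trimper \cite{ST} is a basic model of a walk that remembers its whole past. In the version with stops, due to Kumar, Harbola and Lindenberg \cite{KHL}, the elephant recalls one of its earlier steps uniformly at random. It repeats this step with probability $p$, reverses it with probability $q$, and rests with probability $r=1-p-q\in(0,1)$. Let $S_n$ be its position and $\Sigma_n$ its number of moves at time $n$. Bercu \cite{Bercu} proved that $\Sigma_n/n^{1-r}$ converges almost surely to a Mittag-Leffler random variable and that, if $2(p-q)\neq 1-r$,
\begin{equation}
\label{BERCU}
\frac{S_n-Ln^{p-q}}{\sqrt{\Sigma_n}}\liml \cN\Big(0,\frac{1-r}{|1-r-2(p-q)|}\Big).
\end{equation}
Here $L$ is a random variable, which can be omitted when $2(p-q)<1-r$. He also treated the critical case and obtained laws of the iterated logarithm.

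The random normalization in \eqref{BERCU} has a structural cause. As in Baur and Bertoin \cite{BB}, the numbers of right, left and null steps form a P\'olya urn. This urn is reducible, because a stop never generates a move, and the position only involves colors that fill a vanishing fraction of it. This raises the question of what the fluctuations of a general reducible urn look like.

The general model has colors $1,\dots,d$, weights $a_1,\dots,a_d>0$ and random row vectors $\xi_1,\dots,\xi_d$. The composition $U_n=(U_{n,1},\dots,U_{n,d})$ starts from a deterministic nonnegative vector $U_0\neq 0$. Given the past,
\begin{equation}
\label{URN}
U_{n+1}=U_n+\xi_i^{(n+1)} \qquad\text{with probability}\qquad \frac{a_iU_{n,i}}{\sum_{j=1}^d a_jU_{n,j}},
\end{equation}
where $\xi_i^{(n+1)}$ is an independent copy of $\xi_i$. The urn is called balanced if the total weight added at each draw is a constant.

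Fluctuations are well understood when the urn is irreducible or has a dominating class of colors, through the work of Freedman \cite{Freedman}, Athreya and Karlin \cite{AK} and Janson \cite{J04}. An eigenvalue of the mean matrix then produces an almost sure term if its real part exceeds half of the leading eigenvalue, and Gaussian noise otherwise. Gaussian fluctuations around the almost sure terms were obtained by M\"uller \cite{Muller} for a class of balanced urns. For general branching processes in continuous time, see Iksanov, Kolesko and Meiners \cite{IKM} and the recent multi-type study \cite{KKM}.

For reducible urns, the second order results known to us concern particular structures. These include two colors \cite{Gouet,J06,KuS}, balanced urns with three or four colors \cite{BDM}, where variance mixtures like the one behind \eqref{BERCU} already appear, and diagonal replacements \cite{AMS,ZHCC}. The first order theory goes back to Kesten and Stigum \cite{KS} for decomposable Galton--Watson processes. Janson \cite{J24} proved almost sure convergence for triangular urns with any number of colors, and left open the rate of this convergence.

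We settle the second order problem without any structural assumption. We construct one random solution $(u_n)$ of the mean-field equation associated with \eqref{URN} such that, for every column vector $f$, either $U_nf$ is deterministic or
\begin{equation}
\label{MAININTRO}
\frac{U_nf-u_nf}{\sqrt{V_f\,n^\beta(\log n)^\gamma}}\liml\cN(0,1)
\end{equation}
with $V_f>0$ almost surely. We also prove the matching law of the iterated logarithm. Only second moments are needed. The limit in \eqref{MAININTRO} is never degenerate, so we find the true order of the fluctuations of every $f$, however rare the colors that it involves.

There are two obstacles. The first is that the colors grow at different rates, so that no single threshold separates large eigenvalues from small ones. We attach one martingale to the draws of each color, and cut the spectrum at a different place for each martingale. The second is that the clock of an unbalanced urn fluctuates too, and could hide or cancel the fluctuations of $f$. We remove the clock by an exact identity. We then exclude cancellations by showing that the contributions of different scales are linearly independent.

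Section \ref{S-G} contains the assumptions and describes the growth of the colors. The main results are stated in Section \ref{S-MR}, and the martingales on which they rest are studied in Section \ref{S-MA}. The remaining proofs are in Appendices A to C.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{On the growth of the colors}
\label{S-G}

Following \cite{J04}, we add a color $0$ which is never drawn and counts the draws. Thus $U_{0,0}=0$ and $\xi_{i,0}=1$ for $1\le i\le d$. From now on, vectors are indexed by $0,\dots,d$. We denote by $c$ the column vector $(1,0,\dots,0)^{\mathsf T}$, so that $U_nc=n$. Let $A$ be the matrix whose row $0$ vanishes and whose row $i\geq1$ is $a_i\dE[\xi_i]$. Our first two assumptions are as follows.

\smallskip
\noindent\textbf{(H1)} For $j\neq i$, $\xi_{i,j}\geq0$. For each $i$, either $\xi_{i,i}\geq0$, or $\xi_{i,i}\geq-1$ and $U_{0,i},\xi_{1,i},\dots,\xi_{d,i}$ are integer valued.

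\smallskip
\noindent\textbf{(H2)} For each $i$, $\dE[\|\xi_i\|^2]<\infty$.

\smallskip
Draw an arrow from $i$ to $j\neq i$ when $A_{ij}>0$. The classes are the strongly connected components of this graph. The root $r_C$ of a class $C$ is the largest real eigenvalue of the principal submatrix $A_C$. Let $\lambda_i$ be the largest root of a class from which $i$ can be reached, the class of $i$ included. Let $k_i+1$ be the largest number of classes with root $\lambda_i$ met by a path ending at $i$. We set
$$
h_i(t)=\max(1,t)^{k_i}e^{\lambda_it}\qquad\text{and}\qquad \Lambda=\lambda_0=\max_i\lambda_i.
$$
Let $\cS$ be the event that each of the colors $1,\dots,d$ is drawn infinitely often.

\smallskip
\noindent\textbf{(H3)} We have $\dP(\cS)>0$, and $\lambda_i>0$ whenever $\dP(\xi_{i,i}<0)>0$.

\smallskip
These three assumptions are in force throughout. They imply that $\lambda_i\geq0$ for all $i$. Almost sure statements are understood on $\cS$, and limits in distribution are taken under $\dP(\,\cdot\,|\cS)$.

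\begin{rem}
For nonnegative replacements, (H3) is no restriction, since $\dP(\cS)=1$ once the colors that can never appear have been deleted. With removals, some such condition is necessary. For example, if color $1$ adds one ball of color $2$ and color $2$ removes itself, then $(U_{n,2})$ is a positive recurrent Markov chain on the integers.
\end{rem}

We realize the urn through the embedding of Athreya and Karlin \cite{AK}. Let $(X_t)$ be the Markov process, started from $U_0$, which jumps by a copy of $\xi_i$ at rate $a_iX_{t,i}$. It does not explode, because its rates are linear and its jumps are integrable. Denote its filtration by $(\cF_t)$ and its jump times by $\tau_n$. Then $U_n=X_{\tau_n}$. The following preliminary fact is a continuous-time form of the theorem of Kesten and Stigum \cite{KS}, see \cite{J24} for the triangular case. We give a short proof in Section \ref{S-MA}.

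\begin{lem}
\label{L-GROWTH}
For $0\le i\le d$, there is a random variable $W_i$ such that
\begin{equation}
\label{GROWTH}
\lim_{t\to\infty}\frac{X_{t,i}}{h_i(t)}=W_i\in(0,\infty)\qquad\text{a.s.}
\end{equation}
If $\lambda_i=0$, then $X_{t,i}\sim\dE[X_{t,i}]$ and $W_i$ is deterministic.
\end{lem}

The size of the fluctuations of $f$ is governed by the fastest color that affects $f$. For a real or complex column vector $g$, put
$$
|g|_i^2=a_i\dE\big[|\xi_ig|^2\big]\qquad\text{and}\qquad \mu(g)=\max\{\lambda_i:\ 1\le i\le d,\ |g|_i\neq0\},
$$
with $\max\emptyset=-\infty$.

\begin{deff}
The level of $f\in\dR^{d+1}$ is $\mu_f=\min_{\theta\in\dR}\mu(f-\theta c)$. We say that $f$ is trivial if $\mu_f=-\infty$.
\end{deff}

In words, $\mu_f$ is the smallest $\mu$ such that all draws of colors with $\lambda_i>\mu$ change $U_nf$ by one and the same constant. If $f$ is trivial, then $U_nf=U_0f+n\theta$ is deterministic.

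\begin{deff}
Let $Z$ be a row vector such that $Ze^{tA}c$ tends to infinity and has a positive derivative for large $t$. Its mean-field trajectory is defined, for large $n$, by
$$
u_n=Ze^{t_nA}\qquad\text{where}\qquad Ze^{t_nA}c=n,\quad t_n\geq0.
$$
\end{deff}

As a function of a real variable $n$, this trajectory solves the mean-field equation $du/dn=uA/\sum_{j=1}^d a_ju_j$ of the urn.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main results}
\label{S-MR}

In this section, $(u_n)$ is the mean-field trajectory of the random vector $Z$ given by \eqref{DEFZ} below. This vector depends neither on $n$ nor on $f$.

\subsection{The general case}

We begin with asymptotic normality. A convergence in distribution is called mixing if it also holds conditionally on any event $B\subset\cS$ of positive probability.

\begin{thm}
\label{T-AN}
Let $f$ be nontrivial. There are deterministic numbers $\beta\geq0$ and $\gamma\in\dR$, with $n^\beta(\log n)^\gamma\to\infty$, and a random variable $V_f$, with $0<V_f<\infty$ a.s., such that
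\begin{equation}
\label{AN}
\frac{U_nf-u_nf}{\sqrt{V_f\,n^\beta(\log n)^\gamma}}\liml\cN(0,1).
\end{equation}
This convergence is mixing. If $\Lambda>0$, then $\beta=\mu_f/\Lambda$.
\end{thm}

\begin{rem}
By mixing, the Gaussian limit is independent of $(Z,V_f)$. The exponents are given in all cases by \eqref{KAPPA} and \eqref{EXPO}. When $\Lambda>0$, we have $\gamma=\kappa-\beta k_0$ for an integer $\kappa\geq0$, so that $\gamma$ need be neither positive nor an integer. The case $\Lambda=0$ is that of a nilpotent matrix $A$.
\end{rem}

The next result gives the exact almost sure distance between the urn and its mean-field trajectory.

\begin{thm}
\label{T-LIL}
Let $f$ be nontrivial. There is a random variable $V_f^0\in[0,V_f]$, which is either a.s.\ positive or a.s.\ zero, such that for both signs
\begin{equation}
\label{LIL1}
\limsup_{n\to\infty}\frac{\pm(U_nf-u_nf)}{\sqrt{2n^\beta(\log n)^\gamma\log\log n}}=\sqrt{V_f^0}\qquad\text{a.s.}
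\end{equation}
If $V_f^0=0$, then
\begin{equation}
\label{LIL2}
\limsup_{n\to\infty}\frac{\pm(U_nf-u_nf)}{\sqrt{2n^\beta(\log n)^\gamma\log\log\log n}}=\sqrt{V_f}\qquad\text{a.s.}
\end{equation}
\end{thm}

\subsection{The noncritical regime}

We call a nontrivial $f$ noncritical if no eigenvalue of $A$ has real part $\mu_f/2$. As $0$ is an eigenvalue, this forces $\mu_f>0$. In this regime, the normalization can be read from the current composition. Define
\begin{equation}
\label{DEFQ}
q_i(g)=\frac1{2\pi}\int_{-\infty}^{\infty}\Big|\Big(\frac{\mu_f}2+\ii\omega-A\Big)^{-1}g\Big|_i^2\,d\omega,
\qquad
\sigma_n^2=\sum_{i=1}^dU_{n,i}\,q_i\Big(f-\frac{U_nf}{n}\,c\Big).
\end{equation}

\begin{thm}
\label{T-SN}
If $f$ is noncritical, we have the mixing convergence
\begin{equation}
\label{SN}
\frac{U_nf-u_nf}{\sigma_n}\liml\cN(0,1),
\end{equation}
and
\begin{equation}
\label{SNLIL}
\limsup_{n\to\infty}\frac{\pm(U_nf-u_nf)}{\sigma_n\sqrt{2\log\log n}}=1\qquad\text{a.s.}
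\end{equation}
In \eqref{DEFQ}, one may replace $U_nf/n$ by its almost sure limit.
\end{thm}

\begin{rem}
Take two colors of weight one. Suppose that color $1$ adds $\alpha\in(0,1]$ balls of color $1$ and $\delta>0$ balls of color $2$, while color $2$ adds one ball of color $2$. Then $y=u_{n,1}$ solves
$$
n=Ly^{1/\alpha}+\frac{1-\alpha-\delta}{\alpha(1-\alpha)}\,y+L'\quad(\alpha<1),
\qquad
n=\delta y\log y+Ly+L'\quad(\alpha=1),
$$
for some random $L$ and $L'$. In both cases, $(U_{n,1}-u_{n,1})/\sqrt{\alpha U_{n,1}}$ is asymptotically $\cN(0,1)$. For $\alpha<1$, the expansion of $y$ runs over the powers $n^{\alpha-j(1-\alpha)}$, and arbitrarily many of them exceed the fluctuations as $\alpha$ approaches $1$. This is why we center by a whole trajectory.
\end{rem}

\subsection{Back to the elephant}

Let $P$ be any stochastic matrix on $\{1,\dots,d\}$ and let $f$ be a real function on this set. An elephant starts in a given state $J_1$. It then recalls one of $J_1,\dots,J_n$ uniformly at random, say $i$, and chooses $J_{n+1}$ according to row $i$ of $P$. Its position is $S_n=f(J_1)+\dots+f(J_n)$. After deleting the unreachable states, this is the urn in which $a_i=1$ and color $i$ adds one ball of color $j$ with probability $P_{ij}$. We set $f(0)=0$, so that $S_n=U_{n-1}f$.

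\begin{cor}
\label{C-ERW}
Unless $(S_n)$ is deterministic, there is a random row vector $L$ such that
$$
\frac{S_n-Ln^{P}f}{\sqrt{V_f\,n^{\mu_f}(\log n)^\gamma}}\liml\cN(0,1),
$$
where $n^P=\exp(P\log n)$. Theorems \ref{T-LIL} and \ref{T-SN} hold with the same centering.
\end{cor}

\begin{rem}
For the walk with stops, $f$ is the signed step, $Pf=(p-q)f$ and $\mu_f=1-r$. Moreover, $|f|_i^2$ equals $1-r$ for a move and $0$ for a stop. Hence
$$
\sigma_n^2\sim\frac{1-r}{|1-r-2(p-q)|}\,\Sigma_n.
$$
Thus the diffusive and superdiffusive variances in \cite{Bercu} are two values of the same integral \eqref{DEFQ}.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{One martingale for each color}
\label{S-MA}

For $1\le i\le d$, put $T_i(t)=\int_0^tX_{s,i}\,ds$. Up to a null set, $\cS$ is the event that all the $T_i$ tend to infinity. Let $M^i_t$ be the sum of the vectors added at the draws of color $i$ up to time $t$, minus $a_i\dE[\xi_i]T_i(t)$. Then
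\begin{equation}
\label{SDE}
X_t=X_0+\int_0^tX_sA\,ds+\sum_{i=1}^dM^i_t=X_0e^{tA}+\sum_{i=1}^d\int_0^tdM^i_s\,e^{(t-s)A},
\end{equation}
and $\dE[X_t]=X_0e^{tA}$. Column $i$ of $e^{tA}$ only involves the colors from which $i$ can be reached. Therefore $\dE[X_{t,i}]=O(e^{(\lambda_i+\varepsilon)t})$ for every $\varepsilon>0$. The $M^i$ are square integrable martingales with no common jumps, and $\langle M^ig\rangle_t=|g|_i^2T_i(t)$. Doob's inequality with the Borel--Cantelli lemma, and the strong law for martingales, give respectively
\begin{equation}
\label{MBOUND}
M^i_t=O\big(e^{(\lambda_i/2+\varepsilon)t}\big)\qquad\text{and}\qquad M^i_t=o\big(T_i(t)^{2/3}\big)\qquad\text{a.s.}
\end{equation}

\begin{proof}[Proof of Lemma \ref{L-GROWTH}]
We argue by induction on the classes, in the direction of the arrows. Let $C$ be a class and let $\lambda$ be the common value of $\lambda_i$ on $C$. A parent of $C$ is a color outside $C$ with an arrow into $C$. Only the draws of colors in $C$ and of parents change the restriction $X_t^C$ of $X_t$ to $C$.

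If $\lambda=0$, then $C$ is a single color $j$ whose own draws do not change $X_{t,j}$. If it has no parent, $X_{t,j}$ is a positive constant. Otherwise, \eqref{SDE} and \eqref{MBOUND} give $X_{t,j}\sim\sum_iA_{ij}T_i(t)$. The expectations satisfy the same relation, and the claim follows.

Assume now that $\lambda>0$ and write $r=r_C$. Let $(\nu,k)$ be the lexicographic maximum of $(\lambda_j,k_j)$ over the parents. By induction, the input $F_s=\sum_{j\notin C}X_{s,j}(A_{jl})_{l\in C}$ satisfies $s^{-k}e^{-\nu s}F_s\to w$, where $w$ is a nonzero nonnegative vector. If there is no parent, $F=0$ and $\nu=-\infty$. In all cases $\lambda=\max(\nu,r)$. The restriction $M^C_t$ of $\sum_jM_t^j$ to $C$ is $O(e^{(\lambda/2+\varepsilon)t})$, and
$$
X^C_t=X_0^Ce^{tA_C}+M_t^C+\int_0^t\big(F_s+M_s^CA_C\big)e^{(t-s)A_C}\,ds.
$$
By the Perron--Frobenius theorem, $e^{-rt}e^{tA_C}$ converges to $vv'$, where $v$ and $v'$ are positive right and left eigenvectors. If $\nu>r$, it follows that $t^{-k}e^{-\nu t}X_t^C\to w(\nu-A_C)^{-1}$. If $\nu=r$, then $t^{-k-1}e^{-rt}X^C_t\to wvv'/(k+1)$. Both limits have positive entries.

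If $\nu<r$, then $e^{-rt}X_t^C$ converges to a multiple of $v'$, and we must show that this multiple is not zero. The function $y(t)=\int_0^tX^C_sv\,ds$ tends to infinity on $\cS$. As parents can only add balls to $C$, \eqref{MBOUND} gives $y'\geq ry-y^{2/3}$ for large $t$. Hence $e^{-rt/3}(y(t)^{1/3}-1/r)$ is eventually positive and nondecreasing. Thus $\liminf e^{-rt}y(t)>0$, which completes the induction.
\end{proof}

\subsection{The random trajectory}

Let $P_z$ be the spectral projection of $A$ for the eigenvalue $z$. Let $P_i^+$, $P_i^0$ and $P_i^-$ be the sums of the $P_z$ over the eigenvalues whose real part is larger than, equal to and smaller than $\lambda_i/2$. We define
\begin{equation}
\label{DEFZ}
Z=X_0+\sum_{i=1}^d\int_0^\infty dM^i_s\,e^{-sA}P_i^+,\qquad x_t=Ze^{tA},\qquad Y_t=X_t-x_t.
\end{equation}
The integrals converge, by \eqref{MBOUND} and an integration by parts. Put $\Phi_i(u)=e^{uA}P_i^-$ for $u\geq0$ and $\Phi_i(u)=-e^{uA}P_i^+$ for $u<0$. It follows from \eqref{SDE} that $Y_t=\sum_iY^i_t$, where
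\begin{equation}
\label{DEFY}
Y_t^i=\int_0^\infty dM^i_s\,\Phi_i(t-s)+\int_0^tdM^i_s\,e^{(t-s)A}P_i^0=O\big(e^{(\lambda_i/2+\varepsilon)t}\big)\qquad\text{a.s.}
\end{equation}
The bound comes again from \eqref{MBOUND} and an integration by parts.

For $\mu\geq0$ or $\mu=-\infty$, consider the linear space $E_\mu=\{g\in\dR^{d+1}:\mu(g)\le\mu\}$. If $g\in E_\mu$, then $Ag$ vanishes at $0$ and at every color with $\lambda_j>\mu$. When $\lambda_i>\mu$, the vector $\xi_i$ is supported on these coordinates. Hence $AE_\mu\subset E_\mu$. As all the matrices in \eqref{DEFY} are polynomials in $A$, we obtain
\begin{equation}
\label{BLIND}
Y^i_tg=0\qquad\text{whenever}\qquad \lambda_i>\mu(g).
\end{equation}
Applying this to the coordinate vectors, we find that $x_{t,i}\sim X_{t,i}$ if $\lambda_i>0$, and $x_{t,i}=O(e^{\varepsilon t})$ if $\lambda_i=0$. Finally, the submatrix of $A$ on the colors with $\lambda_i=0$ is nilpotent. Consequently,
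\begin{equation}
\label{SLOW}
g=P_0g\qquad\text{for all } g\in E_0.
\end{equation}

\subsection{Profiles}

We now describe all the normalized quantities that can occur in $Y_t$. For deterministic functions $\varphi=(\varphi_1,\dots,\varphi_d)$ from $[0,\infty)$ to $\dR^{d+1}$, set
$$
I_u(\varphi)=\sum_{i=1}^d\int_0^udM^i_s\,\varphi_i(s),\qquad
\langle\varphi\rangle=\sum_{i=1}^d\int_0^\infty|\varphi_i(s)|_i^2X_{s,i}\,ds.
$$
Thus $\langle\varphi\rangle$ is the total predictable quadratic variation, or bracket, of $I(\varphi)$.

Let $\cZ_i$ be the set of eigenvalues with real part $\lambda_i/2$ if $\lambda_i>0$, and let $\cZ_i=\{0\}$ if $\lambda_i=0$. A \emph{profile} $\pi$ consists of the following data, for $1\le i\le d$:
\begin{itemize}
\item a vector $g_i\in\dR^{d+1}$, with $g_i=0$ if $\lambda_i=0$;
\item for each $z\in\cZ_i$, a polynomial $\psi_{i,z}$ of degree at most $d$ with coefficients in $\dC^{d+1}$, such that $\psi_{i,\bar z}=\overline{\psi_{i,z}}$.
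\end{itemize}
For $t\geq1$, we put $\Psi_t(\pi)=I_\infty(\varphi^t)$, where
$$
\varphi^t_i(s)=\frac1{\sqrt{h_i(t)}}\Big(\Phi_i(t-s)g_i+\frac{\rI_{\{s\le t\}}}{\sqrt t}\sum_{z\in\cZ_i}e^{z(t-s)}\psi_{i,z}(s/t)\Big).
$$
We also define $\cV=\cV^0+\cV^1$, where
$$
\cV^0(\pi)=\sum_{i=1}^dW_i\int_{\dR}e^{-\lambda_iu}|\Phi_i(u)g_i|_i^2\,du,\qquad
\cV^1(\pi)=\sum_{i=1}^dW_i\sum_{z\in\cZ_i}\int_0^1u^{k_i}|\psi_{i,z}(u)|_i^2\,du.
$$
The profiles with $\cV(\pi)=0$ form a deterministic linear space, on which every $\Psi_t$ vanishes. We identify two profiles whose difference lies in this space. The resulting real vector space $\Pi$ is finite dimensional, and $\cV$ is positive definite on it. We have $\Pi=\Pi^0\oplus\Pi^1$, where the polynomials vanish in $\Pi^0$ and the vectors $g_i$ vanish in $\Pi^1$.

We say that an integrand $\varphi$ is of type $0$, respectively of type $1$, at time $t$ if
\begin{equation}
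\label{TYPES}
\|\varphi_i(s)\|\sqrt{h_i(s)}\le Ce^{-\delta|t-s|}\rI_{\{\lambda_i>0\}},
\qquad\text{respectively}\qquad
\|\varphi_i(s)\|\sqrt{h_i(s)}\le \frac{C}{\sqrt t}\rI_{\{s\le t\}}.
\end{equation}
For a family of integrands, the positive constants $C$ and $\delta$ must not depend on $t$. In both cases, $\sup_s\|\varphi_i(s)\|=O(t^{-1/2})$ and $\int_0^\infty\|\varphi_i\|^2h_i\,ds=O(1)$.

\begin{lem}
\label{L-BRACKET}
The two terms of $\varphi^t$ are of type $0$ and of type $1$ at time $t$, and $\langle\varphi^t\rangle\to\cV(\pi)$ a.s.
\end{lem}

\begin{proof}
The bounds follow from the exponential decay of $e^{-\lambda_iu/2}\Phi_i(u)$ as $|u|\to\infty$ and from $\max(1,s)/t\le1+|t-s|$. For the bracket of the first term, substitute $s=t-u$ and use \eqref{GROWTH} and dominated convergence. For the second term, the substitution $s=tu$ gives
$$
\sum_{i=1}^d\int_0^1\Big|\sum_{z\in\cZ_i}e^{\ii t(1-u)\operatorname{Im}z}\psi_{i,z}(u)\Big|_i^2\,\frac{X_{tu,i}}{t^{k_i}e^{\lambda_itu}}\,du.
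$$
The last factor converges boundedly to $W_iu^{k_i}$. The products involving two different eigenvalues vanish in the limit, by the Riemann--Lebesgue lemma. Finally, the mixed bracket of the two terms is $O(t^{-1/2})$ by \eqref{TYPES}.
\end{proof}

The next lemma separates the scales. Its last assertion is the one that will exclude cancellations.

\begin{lem}
\label{L-SCALES}
Let $\mu\in\{\lambda_1,\dots,\lambda_d\}$. There are $\delta>0$ and deterministic linear maps $\pi_l:E_\mu\to\Pi$, $l\geq0$, all but finitely many of them zero, such that a.s., for all $g\in E_\mu$,
\begin{equation}
\label{SCALES}
Y_tg=e^{\mu t/2}\Big(\sum_{l\geq0}t^{l/2}\Psi_t(\pi_l(g))+O(e^{-\delta t})\Big).
\end{equation}
If $\mu(g)=\mu$, then $\pi_l(g)\neq0$ for some $l$, and we denote the largest such $l$ by $\kappa(g)$. Moreover, if $\sum_l\pi_l(g^{(l)})=0$ with $g^{(l)}\in E_\mu$, then every term is zero, and the same holds for the components in $\Pi^0$.
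\end{lem}

\begin{proof}
By \eqref{BLIND}, the colors with $\lambda_i>\mu$ do not contribute to $Y_tg$. By \eqref{DEFY}, those with $\lambda_i<\mu$ only contribute to the remainder. For the colors with $\lambda_i=\mu$, define the entries of $\pi_l(g)$ by
\begin{align*}
g_i&=g &&\text{if } \mu>0 \text{ and } l=k_i,\\
\psi_{i,z}(u)&=\frac{(1-u)^j}{j!}(A-z)^jP_zg &&\text{if } l=k_i+2j+1,\quad 0\le j\le d.
\end{align*}
All other entries are zero. Expanding $e^{(t-s)A}P_i^0$ in \eqref{DEFY} gives \eqref{SCALES}. When $\mu=0$, we use here that $\Phi_i(u)g=0$ and $P_zg=0$ for $z\ne0$, by \eqref{SLOW}.

Suppose that every $\pi_l(g)$ is zero, and let $\lambda_i=\mu$. Letting $u\to0$ from both sides in $|\Phi_i(u)g|_i=0$, we get $|P_i^\pm g|_i=0$. The terms with $j=0$ give $|P_i^0g|_i=0$. Hence $|g|_i=0$, so that $\mu(g)<\mu$.

For the last assertion, fix a color $i$. Only one value of $l$ contributes to the vector $g_i$. Different values of $l$ contribute different powers of $1-u$ to $\psi_{i,z}$. It remains to note that a polynomial with values in the kernel of the seminorm $|\cdot|_i$ has all its coefficients in this kernel.
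\end{proof}

\subsection{Oscillations}

Let $\varsigma_K$ be the first time at which $X_{s,i}>Kh_i(s)$ for some $i$, and put $\Omega_K=\cS\cap\{\varsigma_K=\infty\}$. By Lemma \ref{L-GROWTH}, the events $\Omega_K$ increase to $\cS$, up to a null set. Consider the finite families of row vectors
\begin{align*}
G_t&=\Big(h_i(t)^{-1/2}\int_0^\infty dM^i_s\,\Phi_i(t-s)\Big)_{i:\,\lambda_i>0},\\
H_t&=\Big(t^{-j-(k_i+1)/2}\int_0^ts^je^{-zs}\,dM^i_s\Big)_{1\le i\le d,\ z\in\cZ_i,\ 0\le j\le d}.
\end{align*}
Pairing them with the vectors $g_i$ and with the coefficients of the polynomials $\psi_{i,z}$, we can write
\begin{equation}
\label{ROT}
\Psi_t(\pi)=G_t(\pi)+H_t(R_t\pi),
\end{equation}
where $R_t$ multiplies $\psi_{i,z}$ by $e^{\ii t\operatorname{Im}z}$. The maps $R_t$ are uniformly bounded and preserve $\cV$. For $t\geq r\geq1$, the entry of $G_t$ of index $i$ satisfies
$$
G^i_t=\sqrt{\frac{h_i(r)}{h_i(t)}}\Big(G^i_r+\frac1{\sqrt{h_i(r)}}\int_r^tdM^i_s\,e^{(r-s)A}(P_i^-+P_i^+)\Big)e^{(t-r)A}.
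$$
Each entry of $H_t$ is a martingale multiplied by a power of $t$. Hence, for $0<\eta\le1$,
\begin{equation}
\label{OSC}
\begin{aligned}
\sup_{r\le t\le r+\eta}\|G_t-G_r\|&\le C\eta\|G_r\|+C\sup_u\|N^{0,r}_u\|,\\
\sup_{r\le t\le r+\eta r}\|H_t-H_r\|&\le C\eta\|H_r\|+C\sup_u\|N^{1,r}_u\|.
\end{aligned}
\end{equation}
Here $N^{0,r}$ and $N^{1,r}$ are vector martingales that vanish up to time $r$. Their real coordinates have the form $I(\varphi)$, with $\varphi$ of type $0$ at time $r$ and of type $1$ at time $2r$, respectively. Their brackets up to $\varsigma_K$ are at most $CK\eta$. The real coordinates of $G_r$ and $H_r$ are integrals of type $0$ and $1$ at time $r$, with brackets up to $\varsigma_K$ at most $CK$. The constant $C$ does not depend on $r$, $\eta$ or $K$.

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Asymptotic normality of the profiles}
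\label{S-A}

\begin{lem}
\label{L-CLT}
The random linear forms $\Psi_{\tau_n}$ are tight. For every random profile $\pi$ which is a.s.\ nonzero, $\Psi_{\tau_n}(\pi)/\sqrt{\cV(\pi)}$ converges to $\cN(0,1)$, and this convergence is mixing.
\end{lem}

\begin{proof}
We first take $\pi$ deterministic. Put
\begin{equation}
\label{CUMULANT}
\Gamma_u(\theta)=\sum_{i=1}^d\int_0^ua_i\dE\big[e^{\theta\xi_i\varphi^t_i(s)}-1-\theta\xi_i\varphi_i^t(s)\big]X_{s,i}\,ds,
\end{equation}
and let $\cE^t_u$ be the process $\exp(\ii I_u(\varphi^t)-\Gamma_u(\ii))$ stopped at $\varsigma_K$. This is the usual exponential local martingale, see \cite[Chapter II]{JS}. By \eqref{TYPES}, it is bounded by a constant that does not depend on $t$. For fixed $u$, we have $\cE_u^t\to1$ as $t\to\infty$, because $\varphi^t\to0$ uniformly. Consequently, $\dE[\zeta\cE^t_\infty]\to\dE[\zeta]$ for every bounded $\cF_u$-measurable $\zeta$. By density, this holds for every integrable $\zeta$.

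The inequality $|e^{\ii y}-1-\ii y+y^2/2|\le y^2\min(1,|y|)$ and (H2) show that $\Gamma_\infty(\ii)+\langle\varphi^t\rangle/2\to0$ on $\Omega_K$. By Lemma \ref{L-BRACKET},
\begin{equation}
\label{EXPMART}
e^{-\cV(\pi)/2}\cE^t_\infty=e^{\ii\Psi_t(\pi)}+o(1)\qquad\text{a.s. on }\Omega_K.
\end{equation}
Replacing $\zeta$ by $\zeta e^{-\cV(\pi)/2}\rI_{\Omega_K}$ and letting $K\to\infty$, we find that, for every bounded $\zeta$ vanishing outside $\cS$,
\begin{equation}
\label{STABLE}
\lim_{t\to\infty}\dE\big[\zeta e^{\ii\Psi_t(\pi)}\big]=\dE\big[\zeta e^{-\cV(\pi)/2}\big].
\end{equation}

We now replace $t$ by $\tau_n$. Let $\Delta_r(\eta)$ be the supremum of $|\Psi_t(\pi)-\Psi_r(\pi)|$ over $[r,r+\eta]$ if $\Lambda>0$, and over $[r,r+\eta r]$ if $\Lambda=0$. In the second case, $G_t$ is absent and $R_t$ is the identity. Let $B\subset\Omega_K$. We use \eqref{ROT}, \eqref{OSC}, Doob's inequality conditionally on $\cF_r$ for the martingales stopped at $\varsigma_K$, and the convergence $\dP(B|\cF_r)\to\rI_B$. This yields
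\begin{equation}
\label{ANSCOMBE}
\limsup_{r\to\infty}\dP\big(B,\ \Delta_r(\eta)>\varepsilon\big)\le C_K\varepsilon^{-2}\big(\eta\,\dP(B)+\eta^2\big).
\end{equation}
Since $n=X_{\tau_n,0}\sim W_0h_0(\tau_n)$, there is a finite random variable $\Theta$ such that a.s.
\begin{equation}
\label{TAU}
\begin{aligned}
\tau_n&=b_n+\Theta+o(1),\quad b_n=\Lambda^{-1}(\log n-k_0\log\log n), &&\text{if }\Lambda>0,\\
\tau_n&\sim(n/W_0)^{1/k_0} &&\text{if }\Lambda=0.
\end{aligned}
\end{equation}
Suppose that $\Lambda>0$ and $|\zeta|\le1$. For $|l|\le K/\eta$, let $B_l=\Omega_K\cap\{l\eta\le\Theta<(l+1)\eta\}$. On $B_l$, the time $\tau_n$ eventually belongs to $[r,r+3\eta]$, where $r=b_n+(l-1)\eta$. We apply \eqref{STABLE} and \eqref{ANSCOMBE} on each $B_l$ and sum over $l$, which gives
$$
\limsup_{n\to\infty}\Big|\dE\big[\zeta\big(e^{\ii\Psi_{\tau_n}(\pi)}-e^{-\cV(\pi)/2}\big)\big]\Big|
\le\varepsilon+\frac{C'_K\eta}{\varepsilon^2}+2\dP(\cS\setminus\Omega_K)+2\dP(\cS,|\Theta|>K-1).
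$$
Let $\eta\to0$, then $\varepsilon\to0$ and $K\to\infty$. This proves \eqref{STABLE} along $(\tau_n)$. If $\Lambda=0$, then $W_0$ is deterministic, and the same argument applies with the single event $\Omega_K$ and $r=(1-\eta/3)(n/W_0)^{1/k_0}$.

Since $\pi$ and $\zeta$ are arbitrary, $\Psi_{\tau_n}$ converges stably to a linear form which, conditionally on the urn, is centered Gaussian with variance $\cV$. Stable convergence holds jointly with any fixed random vector. For a random profile $\pi$ and an event $B$, we apply this to $(\pi,\cV(\pi),\rI_B)$ and conclude by the continuous mapping theorem.
\end{proof}

The following lemma will show that the exponents are deterministic. The idea of excluding atoms by a conditional central limit theorem is taken from \cite{AMS}.

\begin{lem}
\label{L-ATOM}
Assume that $\Lambda>0$. If $g\neq0$ is a real vector with $P_\Lambda g=g$, then $Zg\neq0$ a.s.
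\end{lem}

\begin{proof}
By \eqref{SLOW}, $\mu=\mu(g)$ is positive. Write $e^{-tA}g=e^{-\Lambda t}\sum_jt^jg^{(j)}$, where $g^{(j)}=(\Lambda-A)^jg/j!$ belongs to $E_\mu$. Let $m$ be the largest value of $2j+l$ for which $\pi_l(g^{(j)})\neq0$, and put $\pi=\sum_{2j+l=m}\pi_l(g^{(j)})$. By Lemma \ref{L-SCALES}, $\pi\neq0$. Consider the $\cF_t$-measurable variable
$$
D_t=t^{-m/2}e^{(\Lambda-\mu/2)t}X_te^{-tA}g.
$$
On $B=\Omega_K\cap\{Zg=0\}$, we have $X_te^{-tA}g=Y_te^{-tA}g$. Hence \eqref{SCALES} and the tightness given by \eqref{STABLE} show that $D_t-\Psi_t(\pi)\to0$ in probability on $B$.

Since $P_i^+g^{(j)}=g^{(j)}$ for all $i$, the integrand $\varphi^t$ of $\pi$ vanishes on $[0,t]$. Therefore $\dE[\cE^t_\infty|\cF_t]=1$. With $\zeta=\rI_Be^{-\cV(\pi)/2}$, we obtain
$$
\Big|\dE\big[\dE[\zeta|\cF_t]\,e^{-\ii D_t}\cE_\infty^t\big]\Big|\le\dE[\zeta].
$$
As $\dE[\zeta|\cF_t]\to\zeta$, the left-hand side tends to $\dP(B)$ by \eqref{EXPMART}. Thus $\dP(B)\le\dE[\rI_Be^{-\cV(\pi)/2}]$. Since $\cV(\pi)>0$, we conclude that $\dP(B)=0$.
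\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Law of the iterated logarithm for the profiles}
\label{S-B}

We first treat a sequence of integrands. The proof combines Kolmogorov's exponential bounds with a truncation of Hartman--Wintner type, as in de Acosta \cite{deA}.

\begin{lem}
\label{L-ARRAY}
Let $\varphi^{(m)}$, $m\geq2$, be integrands and let $r_m\to\infty$ be deterministic times. Assume either that $\varphi^{(m)}$ is of type $0$ at time $r_m$ with $\log r_m\sim\log m$, or that it is of type $1$ at time $r_m$ with $\log\log r_m\sim\log m$. Then
\begin{equation}
\label{UPPER}
\limsup_{m\to\infty}\frac{\sup_u|I_u(\varphi^{(m)})|}{\sqrt{2\log m}}\le\limsup_{m\to\infty}\sqrt{\langle\varphi^{(m)}\rangle}\qquad\text{a.s.}
\end{equation}
If, in addition, the $\varphi^{(m)}$ are supported on successive disjoint intervals and $\langle\varphi^{(m)}\rangle\to V$ a.s., then
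\begin{equation}
\label{LOWER}
\limsup_{m\to\infty}\frac{I_\infty(\varphi^{(m)})}{\sqrt{2\log m}}=\sqrt V\qquad\text{a.s.}
\end{equation}
\end{lem}

\begin{proof}
\emph{Truncation.} If $\lambda_i>0$, put $n_i(s)=h_i(s)$ and $\ell_i(s)=\log(e+s)$. If $\lambda_i=0$, put $n_i(s)=\max(1,s)h_i(s)$ and $\ell_i(s)=\log\log(e^e+s)$. Let $b_i=\sqrt{n_i/\ell_i}$ and $w_i=\sqrt{n_i\ell_i}$. Under either assumption, \eqref{TYPES} gives
\begin{equation}
\label{TRUNC}
\|\varphi_i^{(m)}(s)\|\,w_i(s)\le C\sqrt{\log m}\qquad\text{and}\qquad\|\varphi_i^{(m)}(s)\|\,b_i(s)\le\frac C{\sqrt{\log m}}.
\end{equation}
Fix $0<\varepsilon<1$. Call a draw of color $i$ at time $s$ large if the added vector has norm greater than $\varepsilon b_i(s)$. For large $s$, we have $h_i/w_i\le Cb_i'$. Hence
$$
\int_0^\infty\frac{h_i(s)}{w_i(s)}\,\dE\big[\|\xi_i\|\rI_{\{\|\xi_i\|>\varepsilon b_i(s)\}}\big]\,ds\le C+\frac C\varepsilon\dE\big[\|\xi_i\|^2\big]<\infty.
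$$
By \eqref{GROWTH}, the sum of $\|\xi\|/w_i(s)$ over the large draws has an a.s.\ finite compensator, and so it is a.s.\ finite too. Since $\varphi^{(m)}\to0$, the first bound in \eqref{TRUNC} and dominated convergence show that the large draws and their compensator contribute $o(\sqrt{\log m})$ to $I_u(\varphi^{(m)})$, uniformly in $u$. By \eqref{TYPES} and (H2), they contribute $o(1)$ to the bracket.

We may therefore replace $I(\varphi^{(m)})$ by the martingale $I^m$ formed by the other draws, compensated. Its jumps are at most $C\varepsilon/\sqrt{\log m}$. For real $\theta$, the analogue of \eqref{CUMULANT} with parameter $\theta\sqrt{2\log m}$ yields the positive local martingale
\begin{equation}
\label{REALEXP}
\exp\Big(\theta\sqrt{2\log m}\,I^m_u-\big(1+O(\varepsilon)\big)\theta^2\langle I^m\rangle_u\log m\Big).
\end{equation}
The constant in $O(\varepsilon)$ is deterministic and locally uniform in $\theta$.

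\emph{Upper bound.} Let $\theta,\eta>0$. The supremum of \eqref{REALEXP} exceeds $m^{1+\eta}$ with probability at most $m^{-1-\eta}$. By the Borel--Cantelli lemma,
$$
\limsup_{m\to\infty}\frac{\sup_uI_u(\varphi^{(m)})}{\sqrt{2\log m}}\le\frac{1+\eta}{2\theta}+\big(1+O(\varepsilon)\big)\frac\theta2\limsup_{m\to\infty}\langle\varphi^{(m)}\rangle\qquad\text{a.s.}
$$
We let $\varepsilon$ and $\eta$ tend to zero and minimize over rational $\theta$. The same applies to $-\varphi^{(m)}$, which proves \eqref{UPPER}.

\emph{Lower bound.} Fix $v,\theta,\eta>0$ with $\theta^2v+2\theta\eta v<1$. Stop $I^m$ when its bracket, which is continuous, reaches $v$. Let $y_m\sqrt{2\log m}$ be its terminal value and $v_m\le v$ its terminal bracket. The stopped process \eqref{REALEXP} is bounded in $\mathbb{L}^2$, by comparison with the one of parameter $2\theta$. Hence its terminal value
$$
e_m(\theta)=m^{2\theta y_m-\theta^2v_m+O(\varepsilon)}
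$$
has conditional mean one, given the past at the beginning of the $m$th interval. Let $B_m=\{|y_m-\theta v_m|\le\eta v\}$. Then
$$
e_m(\theta)\le m^{\theta^2v+2\theta\eta v+O(\varepsilon)}\rI_{B_m}+m^{-\eta^2v+O(\varepsilon)}\big(e_m(\theta+\eta)+e_m(\theta-\eta)\big).
$$
Take $\varepsilon$ small enough. Taking conditional expectations, we see that $B_m$ has conditional probability at least $1/m$ for all large $m$. By L\'evy's extension of the Borel--Cantelli lemma, $B_m$ occurs infinitely often a.s. On $\{V<v\}$, the stopping eventually has no effect and $v_m\to V$. On this event, the left-hand side of \eqref{LOWER} is therefore at least $\theta V-\eta v$. We let $\eta\to0$, $\theta\to v^{-1/2}$ and $v\downarrow V$ along the rationals, which proves \eqref{LOWER}.
\end{proof}

\begin{lem}
\label{L-LIL}
Almost surely, simultaneously for all $\pi^0\in\Pi^0$ and $\pi^1\in\Pi^1$,
\begin{equation}
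\label{LILPSI}
\limsup_{n\to\infty}\frac{\Psi_{\tau_n}(\pi^0)}{\sqrt{2\log\tau_n}}=\sqrt{\cV(\pi^0)},\qquad
\limsup_{n\to\infty}\frac{\Psi_{\tau_n}(\pi^1)}{\sqrt{2\log\log\tau_n}}=\sqrt{\cV(\pi^1)}.
\end{equation}
\end{lem}

\begin{proof}
We work on $\Omega_K$. Apply \eqref{UPPER} to all the terms on the right of \eqref{OSC}, along $r=\eta m$ for $G$ and along $r=(1+\eta)^m$ for $H$. It follows that $G_t/\sqrt{\log t}$ and $H_t/\sqrt{\log\log t}$ are bounded for large $t$. Moreover, the oscillations in \eqref{OSC} along these grids are eventually at most $C_K\sqrt{\eta\log r}$ and $C_K\sqrt{\eta\log\log r}$. By linearity, both sides of the identities \eqref{LILPSI} are therefore continuous in the profile. It is thus enough to treat fixed profiles.

The brackets in Lemma \ref{L-BRACKET} are quadratic forms on $\Pi$, so they converge uniformly on compact sets. As $H_t(\pi^1)=\Psi_t(R_{-t}\pi^1)$, the bracket of $H_t(\pi^1)$ tends to $\cV(\pi^1)$. We apply \eqref{UPPER} along the same grids and let $\eta\to0$. This gives
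$$
\limsup_{t\to\infty}\frac{G_t(\pi^0)}{\sqrt{2\log t}}\le\sqrt{\cV(\pi^0)},\qquad
\limsup_{t\to\infty}\frac{H_t(\pi^1)}{\sqrt{2\log\log t}}\le\sqrt{\cV(\pi^1)}.
$$
By equicontinuity, the second bound is uniform on compact subsets of $\Pi^1$. We use it on the closure of $\{R_t\pi^1:t\in\dR\}$, where $\cV$ is constant. In view of \eqref{ROT}, this proves the upper bounds in \eqref{LILPSI}.

For the lower bounds, let $R$ be large. For $\pi^0$, take $r_m=2Rm$ and restrict $\varphi^{r_m}$ to $(r_m-R,r_m+R]$. For $\pi^1$, take $r_m=R^m$ and restrict $\varphi^{r_m}$ to $(r_{m-1},r_m]$. By the computation of Lemma \ref{L-BRACKET}, the brackets of the restricted part and of the remaining part both converge. The second limit tends to zero as $R\to\infty$. We apply \eqref{LOWER} to the restricted part and \eqref{UPPER} to the remaining part. Letting $R\to\infty$, we obtain \eqref{LILPSI} with a continuous time $t$ in place of $\tau_n$.

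Finally, \eqref{TAU} shows that $\tau_{n+1}-\tau_n\to0$ if $\Lambda>0$, and that $\tau_{n+1}/\tau_n\to1$ if $\Lambda=0$. By \eqref{ROT} and the oscillation bounds, the upper limits along $(\tau_n)$ are the same.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of the main results}
\label{S-C}

Fix a nontrivial $f$. Put $\mu=\mu_f$ and $D_n=U_nf-u_nf$. The maps $\pi_l$ and the function $\kappa(\cdot)$ are those of Lemma \ref{L-SCALES} for this value of $\mu$.

\subsection{Removing the clock}

The derivative of $x_tc$ is
\begin{equation}
\label{SPEED}
x_tAc=\sum_{i=1}^da_ix_{t,i}\sim\sum_{i=1}^da_iX_{t,i}.
\end{equation}
For $\Lambda>0$, the equivalence follows from the estimates after \eqref{BLIND}. For $\Lambda=0$, we have $Z=X_0$ and $x_t=\dE[X_t]$, and it follows from Lemma \ref{L-GROWTH}. Hence the mean-field trajectory $u_n=x_{t_n}$ is well defined. Since $x_{t_n}c=n=X_{\tau_n}c$,
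\begin{equation}
\label{CLOCK}
(x_{\tau_n}-x_{t_n})c=-Y_{\tau_n}c.
\end{equation}
If $\Lambda>0$, then \eqref{DEFY} and \eqref{SPEED} give $t_n-\tau_n=O(e^{-\Lambda\tau_n/3})$. If $\Lambda=0$, Lemma \ref{L-GROWTH} gives $t_n\sim\tau_n$.

Put $\rho(t)=x_tAf/x_tAc$, which is bounded for large $t$. By Cauchy's mean value theorem, there is $t_n^*$ between $t_n$ and $\tau_n$ such that $(x_{\tau_n}-x_{t_n})f=\rho(t_n^*)(x_{\tau_n}-x_{t_n})c$. Together with \eqref{CLOCK}, this yields the exact identity
\begin{equation}
\label{EXACT}
D_n=Y_{\tau_n}\big(f-\rho(t_n^*)c\big).
\end{equation}

\begin{lem}
\label{L-REDUCE}
There are a deterministic integer $\kappa\geq0$ and a random profile $\pi\neq0$ such that
\begin{equation}
\label{REDUCE}
\frac{D_n}{s_n}=\Psi_{\tau_n}(\pi+\varepsilon_n)+o(1)\quad\text{a.s.},\qquad\text{where}\qquad s_n^2=\tau_n^\kappa e^{\mu\tau_n}.
\end{equation}
The random profiles $\varepsilon_n$ tend to zero a.s., and $\varepsilon_n=O(\tau_n^{-1/2})$ if $\Lambda>0$. The component of $\pi$ in $\Pi^0$ is either a.s.\ zero or a.s.\ nonzero.
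\end{lem}

\begin{proof}
\emph{First case: $\mu<\Lambda$.} There is a constant $\rho$ such that $g=f-\rho c$ satisfies $\mu(g)=\mu$. As $Ag$ is supported on the colors with $\lambda_i\le\mu$,
$$
\rho(t)-\rho=\frac{x_tAg}{x_tAc}=O\big(e^{(\mu-\Lambda+\varepsilon)t}\big).
$$
By \eqref{DEFY} and \eqref{EXACT}, $D_n=Y_{\tau_n}g+O(e^{(\mu-\Lambda/2+2\varepsilon)\tau_n})$. Since $\mu-\Lambda/2<\mu/2$, the result follows from \eqref{SCALES}, with $\kappa=\kappa(g)$ and $\pi=\pi_\kappa(g)$.

\emph{Second case: $\mu=\Lambda$.} By the Perron--Frobenius theorem, every eigenvalue of $A$ other than $\Lambda$ has real part smaller than $\Lambda$. Hence, for any vector $g$,
$$
x_tAg=e^{\Lambda t}\big(Q_g(t)+O(e^{-\delta t})\big),\qquad Q_g(t)=\sum_{j=0}^d\frac{t^j}{j!}\,Z(A-\Lambda)^jP_\Lambda Ag.
$$
We have $Q_c\neq0$ by \eqref{SPEED}. As $\rho(t)$ is bounded, it converges to a finite random variable $\rho$. Put $g=f-\rho c$, and note that $\mu(g)=\mu(c)=\Lambda$. If $Q_g\neq0$, then
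$$
\rho(t)-\rho=\chi t^{-m}\big(1+O(1/t)\big),\qquad\chi\neq0,\qquad m=\deg Q_c-\deg Q_g\geq1.
$$
If $Q_g=0$, the difference is exponentially small, and we set $m=\infty$ and $\chi=0$. We now insert \eqref{SCALES}, for $g$ and for $c$, into
$$
D_n=Y_{\tau_n}g-(\rho(t_n^*)-\rho)Y_{\tau_n}c.
$$
This gives \eqref{REDUCE}, with the stated bounds on $\varepsilon_n$, for
\begin{equation}
\label{KAPPA}
\kappa=\max\big(\kappa(g),\,\kappa(c)-2m\big),\qquad\pi=\pi_\kappa(g)-\chi\,\pi_{\kappa+2m}(c).
\end{equation}
At least one of the two terms of $\pi$ is nonzero. They have different indices because $m\geq1$. Therefore $\pi\neq0$, by the last assertion of Lemma \ref{L-SCALES}.

It remains to prove that $\kappa$ is deterministic, together with the zero-one law for the component in $\Pi^0$. For a deterministic vector $g'$, each coefficient of $Q_{g'}$ is either zero or a.s.\ nonzero. This follows from Lemma \ref{L-ATOM} if $\Lambda>0$, and from $Z=X_0$ if $\Lambda=0$. Thus $\deg Q_{g'}$ is deterministic. For every real $\theta$, the event
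$$
\{\rho=\theta\}=\{\deg Q_{f-\theta c}<\deg Q_c\}
$$
consequently has probability zero or one given $\cS$. So $\rho$ is either a.s.\ constant or has no atom.

If $\rho$ is constant, then $g$, $m$ and $\kappa$ are deterministic. By Lemma \ref{L-SCALES}, the component of $\pi$ in $\Pi^0$ vanishes if and only if those of both terms in \eqref{KAPPA} do, and this is a deterministic condition. If $\rho$ has no atom, a deterministic linear map which vanishes at $f-\rho c$ with positive probability vanishes at both $f$ and $c$. Applying this to the maps $\pi_l$, we find that $\kappa=\max(\kappa(f),\kappa(c))$ and $\pi=\pi_\kappa(g)$ a.s. Applying it to the component of $\pi_\kappa$ in $\Pi^0$ completes the proof.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{T-AN}]
We deduce from $n\sim W_0h_0(\tau_n)$ that $s_n^2\sim Wn^\beta(\log n)^\gamma$ a.s., where
\begin{equation}
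\label{EXPO}
\begin{aligned}
\beta&=\mu/\Lambda, &\gamma&=\kappa-\beta k_0, &W&=W_0^{-\beta}\Lambda^{-\gamma} &&\text{if }\Lambda>0,\\
\beta&=\kappa/k_0, &\gamma&=0, &W&=W_0^{-\beta} &&\text{if }\Lambda=0.
\end{aligned}
\end{equation}
If $\mu=0$, the map $\pi_0$ is zero, so that $\kappa\geq1$. Hence $s_n\to\infty$ in all cases. By the tightness in Lemma \ref{L-CLT}, $\Psi_{\tau_n}(\varepsilon_n)\to0$ in probability. Lemmas \ref{L-CLT} and \ref{L-REDUCE} now give \eqref{AN}, with $V_f=W\cV(\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-LIL}]
Suppose that $\Lambda>0$, so that $\log\tau_n\sim\log\log n$. By Lemma \ref{L-LIL}, $\Psi_{\tau_n}(\varepsilon_n)=O(\sqrt{\log\tau_n/\tau_n})$ tends to zero a.s. Write $\pi=\pi^0+\pi^1$ with $\pi^0\in\Pi^0$ and $\pi^1\in\Pi^1$. As \eqref{LILPSI} holds for all profiles at once, it applies to the random profiles $\pm\pi^0$ and $\pm\pi^1$. We obtain \eqref{LIL1} with $V_f^0=W\cV(\pi^0)$. If $\pi^0=0$, we obtain \eqref{LIL2}.

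If $\Lambda=0$, then $\Pi=\Pi^1$ and $\log\log\tau_n\sim\log\log n$. Hence $\Psi_{\tau_n}(\varepsilon_n)=o(\sqrt{\log\log n})$, and \eqref{LIL1} holds with $V_f^0=V_f$.
\end{proof}

\subsection{The noncritical regime}

\begin{proof}[Proof of Theorem \ref{T-SN}]
Let $g=f-\rho c$ be as in the proof of Lemma \ref{L-REDUCE}. We have $u_nf/n\to\rho$ because $\rho(t)\to\rho$. Moreover, $D_n=o(n)$ by \eqref{DEFY} and \eqref{EXACT}. Thus $U_nf/n\to\rho$ a.s.

If $\lambda_i=\mu$, then $P_i^0=0$ and $\cZ_i$ is empty. For $\operatorname{Re}z=\mu/2$, we have $\int_\dR e^{-zu}\Phi_i(u)\,du=(z-A)^{-1}$. By Plancherel's theorem,
$$
q_i(g)=\int_\dR e^{-\mu u}|\Phi_i(u)g|_i^2\,du.
$$
Consequently, $\kappa(g)$ is the largest $k_i$ among the colors with $\lambda_i=\mu$ and $q_i(g)>0$. Since $|g|_i\neq0$ implies $q_i(g)>0$, every color with $|g|_i\neq0$ satisfies $h_i(t)=O(t^{\kappa(g)}e^{\mu t})$. It follows from \eqref{SDE}, \eqref{MBOUND} and the estimates after \eqref{BLIND} that
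\begin{equation}
\label{SIZE}
|x_tAg|+|X_tg|=O\big(t^{\kappa(g)}e^{\mu t}\big)\qquad\text{a.s.}
\end{equation}
If $\mu=\Lambda$, then $\kappa(c)\le k_0=\deg Q_c$, and \eqref{SIZE} gives $m\geq k_0-\kappa(g)$. As $m\geq1$, we get $\kappa(c)-2m<\kappa(g)$. Hence, in both cases of Lemma \ref{L-REDUCE}, $\kappa=\kappa(g)$ and $\pi=\pi_\kappa(g)\in\Pi^0$.

Define the seminorm $\|g\|_n$ by $\|g\|_n^2=\sum_iU_{n,i}q_i(g)$. The colors with $\lambda_i>\mu$ have $q_i(g)=0$, since $AE_\mu\subset E_\mu$. Those with $\lambda_i<\mu$ are negligible. Therefore, by \eqref{GROWTH},
$$
\|g\|_n^2\sim s_n^2\,\cV(\pi)\sim V_f\,n^\beta(\log n)^\gamma\qquad\text{a.s.}
$$
Finally, $\sigma_n=\|g-(U_ng/n)c\|_n$ and $\|c\|_n^2=O(n)$. Since $U_ng/n\to0$, \eqref{SIZE} yields
$$
\big(\sigma_n-\|g\|_n\big)^2=O\big((U_ng)^2/n\big)=o(s_n^2)\qquad\text{a.s.}
$$
Thus $\sigma_n\sim\|g\|_n$. As $V_f^0=V_f$, the result follows from Theorems \ref{T-AN} and \ref{T-LIL}.
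\end{proof}

\begin{proof}[Proof of Corollary \ref{C-ERW}]
Here $\Lambda=1$, and the restriction of $x_t$ to the colors $1,\dots,d$ is $Z'e^{tP}$, where $Z'$ is the restriction of $Z$. The vector $g=(-1,1,\dots,1)^{\mathsf T}$ satisfies $\mu(g)=-\infty$. By \eqref{BLIND}, $x_tg=X_tg=1$. If $\zeta$ denotes the sum of the entries of $Z'$, this identity at time $t_{n-1}$ reads $\zeta e^{t_{n-1}}=n$. Hence $u_{n-1}f=Ln^Pf$ with $L=Z'\zeta^{-P}$. It only remains to apply Theorems \ref{T-AN} to \ref{T-SN} to $S_n=U_{n-1}f$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMS}
G.~Aletti, C.~May, and P.~Secchi.
A central limit theorem, and related results, for a two-color randomly reinforced urn.
\emph{Adv. in Appl. Probab.}, 41:829--844, 2009.

\bibitem{AK}
K.~B. Athreya and S.~Karlin.
Embedding of urn schemes into continuous time Markov branching processes and related limit theorems.
\emph{Ann. Math. Statist.}, 39:1801--1817, 1968.

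\bibitem{BB}
E.~Baur and J.~Bertoin.
Elephant random walks and their connection to P\'olya-type urns.
\emph{Phys. Rev. E}, 94:052134, 2016.

\bibitem{Bercu}
B.~Bercu.
On the elephant random walk with stops playing hide and seek with the Mittag-Leffler distribution.
\emph{J. Stat. Phys.}, 189:12, 2022.

\bibitem{BDM}
A.~Bose, A.~Dasgupta, and K.~Maulik.
Multicolor urn models with reducible replacement matrices.
\emph{Bernoulli}, 15:279--295, 2009.

\bibitem{deA}
A.~de Acosta.
A new proof of the Hartman--Wintner law of the iterated logarithm.
\emph{Ann. Probab.}, 11:270--276, 1983.

\bibitem{Freedman}
D.~A. Freedman.
Bernard Friedman's urn.
\emph{Ann. Math. Statist.}, 36:956--970, 1965.

\bibitem{Gouet}
R.~Gouet.
Martingale functional central limit theorems for a generalized P\'olya urn.
\emph{Ann. Probab.}, 21:1624--1639, 1993.

\bibitem{IKM}
A.~Iksanov, K.~Kolesko, and M.~Meiners.
Asymptotic fluctuations in supercritical Crump--Mode--Jagers processes.
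\emph{Ann. Probab.}, 52:1538--1606, 2024.

\bibitem{JS}
J.~Jacod and A.~N. Shiryaev.
\emph{Limit theorems for stochastic processes}.
Springer, second edition, 2003.

\bibitem{J04}
S.~Janson.
Functional limit theorems for multitype branching processes and generalized P\'olya urns.
\emph{Stochastic Process. Appl.}, 110:177--245, 2004.

\bibitem{J06}
S.~Janson.
Limit theorems for triangular urn schemes.
\emph{Probab. Theory Related Fields}, 134:417--452, 2006.

\bibitem{J24}
S.~Janson.
Almost sure and moment convergence for triangular P\'olya urns.
arXiv:2402.01299, 2024.

\bibitem{KS}
H.~Kesten and B.~P. Stigum.
Limit theorems for decomposable multi-dimensional Galton--Watson processes.
\emph{J. Math. Anal. Appl.}, 17:309--338, 1967.

\bibitem{KKM}
K.~Kolesko, A.~Ko{\l}odziejska, and M.~Meiners.
Asymptotic fluctuations in supercritical multi-type Crump--Mode--Jagers processes.
arXiv:2607.22414, 2026.

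\bibitem{KuS}
M.~Kuba and H.~Sulzbach.
On martingale tail sums in affine two-color urn models with multiple drawings.
\emph{J. Appl. Probab.}, 54:96--117, 2017.

\bibitem{KHL}
N.~Kumar, U.~Harbola, and K.~Lindenberg.
Memory-induced anomalous dynamics: emergence of diffusion, subdiffusion, and superdiffusion from a single random walk model.
\emph{Phys. Rev. E}, 82:021101, 2010.

\bibitem{Muller}
N.~M\"uller.
Central limit theorem analogues for multicolour urn models.
arXiv:1604.02964.

\bibitem{ST}
G.~M. Sch\"utz and S.~Trimper.
Elephants can always remember: exact long-range memory effects in a non-Markovian random walk.
\emph{Phys. Rev. E}, 70:045101, 2004.

\bibitem{ZHCC}
L.-X. Zhang, F.~Hu, S.~H. Cheung, and W.~S. Chan.
Asymptotic properties of multicolor randomly reinforced P\'olya urns.
\emph{Adv. in Appl. Probab.}, 46:585--602, 2014.

\end{thebibliography}

\end{document}
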